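\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\bT}{\mathbb T}
\newcommand{\bA}{\mathbb A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\na}{\nabla}
\newcommand{\np}{\nabla^\perp}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ls}{\lesssim}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}

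\title{Absence of Collisions for Rigid Bodies in 2D Non-Newtonian Incompressible Fluids and the Sharp Power-Law Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study finitely many rigid bodies moving freely in a bounded planar container filled with an incompressible generalized Newtonian fluid, under no-slip conditions. We prove that if the growth exponent of the fluid satisfies $p\ge2$ and the boundaries are $C^1$ and piecewise analytic, then no finite energy weak solution develops a collision in finite time. No symmetry, convexity or smallness is assumed, the density may be discontinuous, and a yield stress is allowed. For $p\ge5/2$, boundaries of class $C^{1,1}$ suffice. The range previously known for general shapes was $p\ge3$. We also show that the exponent $2$ is sharp: for every $3/2<p<2$, a spinning ellipse can hit the wall of an elliptical container in finite time.
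\end{abstract}

Math Subject Classification: 35Q35; 76A05; 74F10.

\section{Introduction}
Let $S_1(t),\dots,S_N(t)$ be rigid bodies in a container $\Omega\subset\R^2$. The fluid fills $\cF(t)=\Omega\setminus\bigcup_iS_i(t)$, where it obeys
\begin{equation}\label{sys}
\begin{cases}
\pa_t\rho+\dv(\rho u)=0,\qquad \dv u=0,\\
\pa_t(\rho u)+\dv(\rho u\otimes u)-\dv\bS+\na\pi=\rho g,\\
\bS\in\pa\Phi(Du).
\end{cases}
\end{equation}
The unknowns $\rho,u,\pi,\bS$ are the density, velocity, pressure and viscous stress, $Du$ is the symmetric part of $\na u$, and $g$ is a given force. The fluid adheres to all boundaries, and the bodies move according to Newton's laws. The potential $\Phi$ is an even convex function on trace-free symmetric matrices with $\Phi(0)=0$. For $p\ge2$ we assume that
\begin{equation}\label{law}
|\bS|\le C(1+|\bA|^{p-1}),\qquad (\bS-\bS'):(\bA-\bA')\ge c|\bA-\bA'|^p
\end{equation}
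whenever $\bS\in\pa\Phi(\bA)$ and $\bS'\in\pa\Phi(\bA')$. This covers the laws
\[
\bS=\tau_*\frac{Du}{|Du|}+\mu_*(\kappa_*+|Du|^2)^{(p-2)/2}Du,\qquad \mu_*>0,\quad \tau_*,\kappa_*\ge0,
\]
hence Newtonian and Bingham fluids, and shear-thickening power-law, Carreau and Herschel--Bulkley fluids.

Collisions are the main obstacle to a global theory of this system. For Newtonian fluids, Desjardins--Esteban \cite{DE} constructed solutions up to the first collision, and San Mart\'in--Starovoitov--Tucsnak \cite{SST} constructed planar weak solutions regardless of collisions. Strong solvability \cite{Ta} and uniqueness \cite{GS} in the plane hold until a collision occurs. Hesla \cite{He} and Hillairet \cite{Hi} showed that a disc cannot reach a flat wall, and Sabbagh \cite{Sa} excluded contacts between several discs which do not disconnect the fluid. In the other direction, G\'erard-Varet--Hillairet \cite{GH} found collisions for $C^{1,\alpha}$ bodies with $\alpha<1/2$, and Hillairet--Takahashi \cite{HT} found grazing collisions in three dimensions. These no-collision proofs depend on the particular shapes and on the linearity of the stress.

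For nonlinear stresses, the basic result is due to Starovoitov \cite{St}. His estimate for the approach velocity excludes collisions of $C^{1,1}$ bodies when $p\ge3$ in two dimensions and when $p\ge4$ in three. Feireisl--Hillairet--Ne\v casov\'a \cite{FHN} built a global existence theory on the latter fact, and Filippas--Tersenov \cite{FT} extended the planar estimates and showed that they are optimal. Collisions of bodies with sharper tips in non-Newtonian fluids are studied in \cite{NO} and in the survey \cite{Os}. To our knowledge, it has remained open whether regular planar bodies of general shape can collide when $2\le p<3$, and what the critical exponent is. We show here that this exponent is $2$.

We now fix the notation. The container is a bounded Jordan domain, the bodies are closed Jordan domains, and all boundaries are of class $C^{1,1}$. The wall $S_0=\R^2\setminus\Omega$ is treated as a body at rest. A boundary is called \emph{piecewise analytic} if it is a $C^1$ curve made of finitely many closed arcs of regular real-analytic curves. The density and velocity are extended to the bodies by those of the solids, and velocities are extended by zero to $S_0$. We write
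\[
\|\cdot\|_r=\|\cdot\|_{L^r},\qquad p'=\frac p{p-1},\qquad \np=(-\pa_2,\pa_1),\qquad \cP=\operatorname{span}\{1,x_1,x_2,|x|^2\},
\]
and fix a norm $|\cdot|$ on $\cP$. The rigid velocity fields are exactly the fields $\np P$ with $P\in\cP$.

\begin{definition}\label{def}
A contact-free weak solution on $[0,T)$ consists of Lipschitz families of rigid motions $X_i(t)$ and of functions $\rho,u,\bS$ with the following properties.

(i) The sets $S_0$ and $S_i(t)=X_i(t)S_i$, $1\le i\le N$, are pairwise disjoint for $t<T$.

(ii) The field $u\in L^\infty(0,T;L^2)\cap L^p(0,T;W^{1,p}_0(\Omega))$ is divergence free and equals the velocity of $X_i$ on $S_i(t)$, and $\bS\in\pa\Phi(Du)$ almost everywhere. The density $\rho\in C([0,T);L^1(\Omega))$ lies between two positive constants and solves the continuity equation in distributions.

(iii) For all $s<t$ in a subset of $[0,T)$ of full measure which contains $0$,
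\begin{gather}
\Big[\int\rho u\cdot\xi\,dx\Big]_s^t=\int_s^t\!\!\int\big(\rho u\cdot(\pa_t\xi+u\cdot\na\xi)-\bS:D\xi+\rho g\cdot\xi\big)dx\,dt',\label{mom}\\
\Big[\frac12\int\rho|u|^2dx\Big]_s^t+\int_s^t\!\!\int\bS:Du\,dx\,dt'\le\int_s^t\!\!\int\rho g\cdot u\,dx\,dt'.\label{en}
\end{gather}
Here $\xi\in L^\infty(s,t;W^{1,p}_0(\Omega))\cap H^1(s,t;L^2)$ is any divergence free field which is rigid on each body at each time. If $p<2$, only fields $\xi$ which are Lipschitz in $(t,x)$ are used.
\end{definition}

Our first theorem excludes collisions.

\begin{theorem}\label{thm1}
Assume \eqref{law}, and suppose that either

(a) $p\ge2$ and all boundaries are piecewise analytic, or

(b) $p\ge5/2$ and all boundaries are of class $C^{1,1}$.

\noindent Let $T<\infty$ and $g\in L^2((0,T)\times\Omega)$. Then every contact-free weak solution on $[0,T)$ satisfies
\[
\inf_{0\le t<T}\ \min_{0\le i<j\le N}\dist(S_i(t),S_j(t))>0.
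\]
\end{theorem}

The second shows that the bound $p\ge2$ cannot be lowered.

\begin{theorem}\label{thm2}
Let $3/2<p<2$, $\bS=|Du|^{p-2}Du$, $g=0$ and $\Omega=\{x_1^2+x_2^2/4<1\}$. Let the fluid have density $1$, and let the only body be a sufficiently dense homogeneous ellipse with semi-axes $1$ and $1/2$. Then there are a smooth initial velocity and a contact-free weak solution on a finite interval $[0,T)$ for which the body rotates about the origin with angular velocity at least $1/2$ and touches $\pa\Omega$ at time $T$.
\end{theorem}

\begin{remark}
Theorem \ref{thm1} excludes simultaneous contacts, contacts of any order, and contacts along arcs. It is an a priori statement, valid for every weak solution however it was constructed. It includes the Newtonian case, so the strong solutions of \cite{Ta} are global for analytic boundaries.
\end{remark}

\begin{remark}
Analyticity is used only in Lemma \ref{split}, to know that two boundaries either coincide or separate at a finite order on each side of a contact point. We do not decide the case of arbitrary $C^{1,1}$ boundaries with $2\le p<5/2$.
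\end{remark}

Let us explain the proof of Theorem \ref{thm1}. Suppose that two bodies are at distance $\delta$, and that $\cD^p$ is the dissipation caused by their relative motion. Starovoitov's estimate $|\delta'|\ls\delta^{3/2-3/(2p)}\cD$ is insufficient for $p<3$. However, the whole relative velocity is $O(\delta^{1-3/(2p)}\cD)$. A bounded force can therefore sustain only $\cD^{p-1}\ls\delta^{1-3/(2p)}$, and this gives $|\delta'|\ls\delta$ exactly when $p\ge2$. The difficulty is that the force exerted by a weak solution is not bounded, and that a nonlinear stress does not split into a lubrication part and an outer part.

We overcome this by comparing $u$, shortly before a supposed collision, with a flow $v$ in the same moving domain for which each cluster of colliding bodies carries a single rigid velocity. First, we bound the acceleration of $v$ uniformly in the gaps (Lemmas \ref{exist} and \ref{unif}). For this we multiply its equation by a convected derivative instead of $\pa_tv$. Such multipliers go back to Hoff \cite{Ho}; see L\"u--Shi--Zhong \cite{LSZ} for planar incompressible flows with variable density, and \cite{DE} for rigid bodies. At $p=2$ we also need Widman's hole-filling argument \cite{Wi}. Next, a weighted estimate of Saint-Venant type shows that $v$ exerts little stress inside the gaps (Lemma \ref{SV}). Finally, every term driving the relative energy of $u$ and $v$ turns out to be a small multiple of the dissipation of $u-v$. This dissipation must then vanish, so the gaps cannot close.

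Section \ref{s2} contains three auxiliary lemmas, and Section \ref{s3} the estimates near a supposed collision. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{s4} and \ref{s5}.

\section{Preliminaries}\label{s2}
We use Korn's inequality $\|\na\xi\|_p\le C\|D\xi\|_p$ for compactly supported fields without further mention. Since $S_0$ is connected, $u=\np\psi$, where $\psi(t)\in W^{2,p}(\R^2)$ vanishes on $S_0$ and agrees with an element of $\cP$ on each body.

The first lemma is a stream function form of the estimates in \cite{St,FT}.

\begin{lemma}\label{gap}
Let $S,S'$ be two of the bodies, at a small distance $\delta>0$ attained at $x\in S$, $x'\in S'$. If $\zeta\in W^{2,p}(\R^2)$ equals $P\in\cP$ on $S$ and $P'\in\cP$ on $S'$, then
\[
|P'-P|\le C\delta^{1-\frac3{2p}}\|\na^2\zeta\|_p,\qquad
\Big|\np(P'-P)(x)\cdot\frac{x'-x}\delta\Big|\le C\delta^{\frac32-\frac3{2p}}\|\na^2\zeta\|_p.
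\]
\end{lemma}
\pf Take coordinates with $x=0$ and $x'=(0,\delta)$, and write $P'-P=a_0+a_1x_1+a_2x_2+a_3|x|^2$. By the interior disc condition, the rectangle $\{|x_1|\le c\sqrt\delta,\ -\delta\le x_2\le3\delta\}$ has its lower side inside $S$ and its part $x_2\ge2\delta$ inside $S'$. Poincar\'e's inequality, applied twice in $x_2$ to $\zeta-P$, bounds the $L^p$ norm of $P'-P$ on this part by $C\delta^2\|\na^2\zeta\|_p$. Here we used $|P|\le C\|\na^2\zeta\|_p$, which holds because all our stream functions vanish on $S_0$. Rescaling the rectangle and using the equivalence of norms on quadratic polynomials, we get
\[
|a_0|+\delta^{1/2}|a_1|+\delta|a_2|+\delta|a_3|\le C\delta^{2-\frac3{2p}}\|\na^2\zeta\|_p.
\]
The second quantity in the lemma is $|a_1|$. \epf

The distance between two bodies is Lipschitz in time. It is at most the distance between any two of their material points, with equality at a closest pair. Hence, almost everywhere, the modulus of its derivative is the second quantity in Lemma \ref{gap} for $\zeta=\psi(t)$. For $p\ge3$, Theorem \ref{thm1} follows at once from Gronwall's inequality, as in \cite{St}.

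The next lemma is a variant of Morrey's classical inequality.

\begin{lemma}\label{morrey}
Let $0<\gamma<1$, and let $\mu$ be a finite absolutely continuous measure on $\R^2$ with $\mu(B_r)\le K(r/R)^{2\gamma}$ for all discs of radius $r\le R$. Then, for $z\in H^1(\R^2)$,
\[
\int|z|^2d\mu\le C(\gamma)\big(K\|\na z\|_2^2+R^{-2}\mu(\R^2)\|z\|_2^2\big).
\]
\end{lemma}
\pf Let $Q$ be a square of side $R/2$ and $z_Q$ the mean of $z$ on $Q$. For $x\in Q$,
\[
|z(x)-z_Q|^2\le C\Big(\int_Q\frac{|\na z(y)|}{|x-y|}dy\Big)^2\le CR^\gamma\int_Q\frac{|\na z(y)|^2}{|x-y|^\gamma}dy.
\]
Moreover, $\int_Q|x-y|^{-\gamma}d\mu(x)\le CKR^{-\gamma}$ and $|z_Q|\le CR^{-1}\|z\|_2$. Integrate in $\mu$ and sum over a grid of squares. \epf

The last lemma, needed only for Theorem \ref{thm2}, is the local compactness step in the existence proofs of \cite{DRW} and \cite[Sections 2 and 3]{BDS}. The latter is written in three dimensions and applies to fields independent of $x_3$.

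\begin{lemma}\label{lip}
Let $3/2<p<2$, and let $Q$ be a bounded space-time cylinder. Let $u_n$ be divergence free and bounded in $L^\infty_tL^2_x\cap L^p_tW^{1,p}_x$, with $u_n\to u$ and $G_n\to0$ in $L^2(Q)$. If
\[
\pa_tu_n+\dv\big(u_n\otimes u_n-|Du_n|^{p-2}Du_n-G_n\big)
\]
vanishes on divergence free test fields, then $|Du_n|^{p-2}Du_n\rightharpoonup|Du|^{p-2}Du$ in $L^{p'}(Q)$.
\end{lemma}

\section{A Priori Estimates}\label{s3}
In this section and the next, $2\le p<3$, and we suppose that the conclusion of Theorem \ref{thm1} fails. Thus two of the limit sets $K_i=S_i(T)$ intersect. We work on $I=[t_0,T]$, where $\tau=T-t_0$ is sufficiently small. The constants $C,c$, and those implicit in $\ls$ and $\simeq$, may depend on the solution. They never depend on $t$, on $t_0$, or on the truncation level $M$ introduced below.

\subsection{Geometric Estimates}
Call $(i,j)$ a \emph{contact pair} if $i\ne j$ and $K_i\cap K_j\ne\emptyset$. Chains of contact pairs divide $\{0,\dots,N\}$ into \emph{clusters}. Select one index in each cluster, taking $0$ in the cluster of the wall. Let $i'$ be the selected index in the cluster of $i$, and let $\cL$ be the set of nonzero selected indices. We normalize $X_i(T)=\mathrm{id}$ and set
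\[
K_i(t)=X_{i'}(t)K_i.
\]
Thus $K_i(t)$ is the position which body $i$ would have if its cluster were already glued together.

A function $\zeta\in W^{2,p}(\R^2)$ is \emph{admissible} at time $t<T$ if it equals some $P_i[\zeta]\in\cP$ on each $S_i(t)$, with $P_0[\zeta]=0$. We put
\[
q_i[\zeta]=P_i[\zeta]-P_{i'}[\zeta],\qquad |q[\zeta]|=\max_i|q_i[\zeta]|.
\]
By Poincar\'e's inequality, $|P_i[\zeta]|\ls\|\na\zeta\|_2\ls\|\na^2\zeta\|_p$. In particular, the $P_i[\psi]$ are bounded in time. Let $\delta(t)$ be the largest of the distances $\dist(S_i(t),S_j(t))$ over contact pairs, and define
\begin{equation}\label{lam}
\la=C_0\Big(\sup_I\delta^{1/2}+\int_I|q[\psi]|\,dt\Big),\qquad \sigma=\frac{3-p}{p'},
\end{equation}
where $C_0\ge1$ is a large constant. Note that $\la>0$, that $\la\to0$ as $t_0\to T$, and that $\sigma\le1/p'\le2-3/p$.

\begin{lemma}\label{scale}
Every admissible $\zeta$ satisfies
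\begin{equation}\label{qb}
|q[\zeta]|\ls\la^{2-3/p}\|\na^2\zeta\|_p\le\la^{1/p'}\|\na^2\zeta\|_p.
\end{equation}
If $\zeta(t)$ is admissible and $q_i[\zeta(t)]=q_i[\psi(t)]$ for all $i$ and almost all $t\in I$, then
\begin{equation}\label{key}
\la^\sigma\ls\tau^{1/p}W^{1/p'},\qquad\text{where}\quad W=\int_I\|\na^2\zeta\|_p^p\,dt.
\end{equation}
\end{lemma}
\pf Since $\delta\le\la^2$, \eqref{qb} follows by applying Lemma \ref{gap} along chains of contact pairs.

Next, put $J=\int_I\|\na^2\zeta\|_pdt$. For a contact pair we have $P_i[\zeta]-P_j[\zeta]=P_i[\psi]-P_j[\psi]$, so the distance $\delta_{ij}$ satisfies
\[
|\delta_{ij}'|\ls\delta_{ij}^{\frac32-\frac3{2p}}\|\na^2\zeta\|_p,\qquad\delta_{ij}(T)=0.
\]
Hence $\sup_I\delta^{1/2}\ls J^{p/(3-p)}$. The first estimate of Lemma \ref{gap} then gives
\[
\int_I|q[\psi]|\,dt\ls J^{\frac{2p-3}{3-p}}J=J^{\frac p{3-p}}.
\]
Therefore $\la^\sigma\ls J^{p-1}\le\tau^{(p-1)^2/p}W^{1/p'}$, which implies \eqref{key}. \epf

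We now introduce a weight which measures the width of the gaps. By the interior disc condition, no point belongs to three of the $K_i$. Fix $r_0\in(0,1/4)$ so small that
\begin{itemize}
\item no point is within $4r_0$ of three of the $K_i$;
\item different clusters are more than $20r_0$ apart;
\item the signed distance to $K_i$, taken positive outside, is $C^{1,1}$ within $3r_0$ of $\pa K_i$.
\end{itemize}
Let $d_i(t,\cdot)$ be the signed distance to $K_i(t)$ composed with a smooth odd nondecreasing function which is the identity on $[0,r_0]$ and equals $2r_0$ on $[3r_0,\infty)$. The $K_i(t)$ have disjoint interiors, so $d_i+d_j\ge0$ for $i\ne j$. Set
\[
h=\la+\prod_{i<j}(d_i+d_j),\qquad E(t)=\{x:\ d_i(t,x)\ge-\la\ \text{for all }i\}.
\]
Since $h$ is nonnegative and has a bounded Hessian on $\R^2$,
\begin{equation}\label{hb}
\la\le h\le\la+d_i+d_j,\qquad|\na^2h|\ls1,\qquad|\na h|\ls h^{1/2}.
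\end{equation}
The map $X_{i'}(t)^{-1}X_i(t)$ displaces points of a fixed bounded set by at most $C\int_I|q[\psi]|dt$. Thus, for $C_0$ large,
\begin{equation}\label{inc}
\{d_i<-\la/10\}\subset S_i(t)\subset\{d_i\le\la/10\}.
\end{equation}

Near a cluster we may use the coordinates $X_{i'}(t)^{-1}x$, in which $d_i$ and $h$ do not depend on time. Cover the contact points by finitely many small open rectangles, each centered at a contact point. We choose them so that in each rectangle, for some contact pair,
\[
K_i=\{x_2\le y_i(x_1)\},\qquad K_j=\{x_2\ge y_j(x_1)\},\qquad|y_i'|,|y_j'|\le1/2,
\]
the graphs stay away from the top and the bottom, $|d_i|,|d_j|\le r_0/2$, and all other $d_k$ equal $2r_0$. In case (a) we also require that, on each side of $x_1=0$, the functions $y_i,y_j$ be analytic up to $0$, and that either $y_j-y_i\equiv0$ or $y_j-y_i\simeq|x_1|^k$ for some integer $k$. Put
\[
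H(x_1)=\la+y_j(x_1)-y_i(x_1),\qquad\Sigma(x_1)=\{x_1\}\times[y_i(x_1)-3\la,\ y_j(x_1)+3\la].
\]
The segments $\Sigma(x_1)$ cover the part of $E(t)$ in the rectangle. Each has length $\simeq H$, its ends are interior points of $S_i(t)$ and $S_j(t)$, and $h\simeq H$ on it. On the part of $E(t)$ outside the rectangles, $h\ge c$ by compactness.

It follows that $\int_{E(t)}h^{-1}dx\ls1$. Poincar\'e's inequality on the segments and in $\Omega$ also gives the Hardy inequality
\begin{equation}\label{hardy}
\|h^{-s-1}z\|_p\le C(s)\|h^{-s}\na z\|_p\qquad(s\ge0)
\end{equation}
for every $z\in W^{1,p}(\R^2)$ which vanishes on all the bodies.

We need two families of cutoffs. For $\alpha\in\cL$, let $\eta_\alpha(x)$ be smooth, equal to $1$ within $5r_0$ of the limit cluster of $\alpha$, and equal to $0$ beyond $9r_0$. For small $\tau$ we have $h\ge c$ on the support of $\na\eta_\alpha$. Let $\chi:\R\to[0,1]$ be smooth, with $\chi(s)=1$ for $s\le-1/4$ and $\chi(s)+\chi(-s)=1$, and put
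\[
\chi_i=\prod_{j\ne i}\chi\Big(\frac{d_i-d_j}{\la+d_i+d_j}\Big).
\]
By \eqref{hb}, $|\na^k\chi_i|\ls h^{-k}$ for $k\le2$. The argument of $\chi$ is at most $-1/4$ precisely when $8d_i\le3(d_i+d_j)-\la$. Consequently,
\begin{equation}\label{chi}
\chi_i=1,\quad\chi_j=0\ \ (j\ne i)\qquad\text{on }\{d_i\le\la/4,\ h\ge2\la\}\cup\{d_i<-\la\}.
\end{equation}
In a rectangle belonging to $(i,j)$, we have $\chi_i+\chi_j=1$, and the other $\chi_k$ vanish.

The next lemma gives a moving domain which omits only the thinnest parts of the gaps.

\begin{lemma}\label{flow}
Let $\beta(t)=1+|q[\psi(t)]|/\la$, so that $\int_I\beta\,dt\ls1$. There is a field $b$ on $I\times\R^2$, smooth in $x$, with
\begin{equation}\label{bb}
|b|\ls1,\qquad|\na b|\ls\min\{\beta,h^{-1}\},\qquad|\na^2b|\ls\beta h^{-1}.
\end{equation}
There are open sets $G(t)=Y_tG(t_0)$, where $Y_t$ is the flow of $b$ with $Y_{t_0}=\mathrm{id}$, such that
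\begin{equation}\label{G}
\cF(t)\cap\{h>4\la\}\subset G(t)\subset\cF(t).
\end{equation}
Moreover, $\R^2\setminus G(t)$ is a union of connected sets of diameter at least $c$.
\end{lemma}
\pf Let $b$ be the convolution of
\[
\sum_{\alpha\in\cL}\eta_\alpha\np P_\alpha[\psi]+\sum_i\chi_i\np q_i[\psi]
\]
with a radial mollifier supported in a disc of radius $c\la$. On such discs $h$ varies by a bounded factor, so \eqref{bb} holds. Mollification preserves affine fields, so \eqref{inc} and \eqref{chi} show that $b$ is the velocity of body $i$ on $S_i(t)\cap\{h\ge3\la\}$.

Near a cluster, $h$ is transported by $X_{i'}$, whose velocity differs by $O(|q[\psi]|)$ from $b$ and from the velocities of the bodies of that cluster. Elsewhere $h$ is constant. Hence, for $C_0$ large, $h$ varies by less than $\la/2$ along any trajectory of $b$ and along the path of any material point of a body.

Let $G(t)$ be the set of points $x$ such that the trajectory of $b$ through $(t,x)$ meets no body during $I$. It is open, is transported by $b$, and lies in $\cF(t)$. Suppose that $h(t,x)>4\la$ and that this trajectory meets $S_i(s)$. The material point at which it does so stays in $\{h>3\la\}$, so its path is a trajectory of $b$. By uniqueness, $x\in S_i(t)$. This proves \eqref{G}.

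Finally, $\R^2\setminus G(t)$ is the union of the sets $Y_tY_s^{-1}S_i(s)$, and the maps $Y_tY_s^{-1}$ are uniformly bi-Lipschitz by \eqref{bb}. \epf

The stream functions of the comparison flow will belong to the space
\[
\cX(t)=\Big\{\vp=\sum_{\alpha\in\cL}\eta_\alpha P_\alpha+\vp_0:\ P_\alpha\in\cP,\ \vp_0\in W^{2,p}_0(G(t))\Big\}.
\]
Its elements are admissible and have $q_i[\vp]=0$. The decomposition is unique, and
\[
\sum_\alpha|P_\alpha|+\|\na^2\vp_0\|_p\ls\|\na^2\vp\|_p.
\]
The field $D\np(\vp-\vp_0)$ is bounded by $C\|\na^2\vp\|_p$ and is supported where $h\ge c$.

We now show that every admissible function is close to $\cX(t)$ in suitable weak norms.

\begin{lemma}\label{split}
For each $\zeta$ admissible at time $t$ there is $\zeta^\sharp$ such that $\zeta-\zeta^\sharp\in\cX(t)$, $\|\na^2\zeta^\sharp\|_p\ls\|\na^2\zeta\|_p$, and
\begin{equation}\label{sp}
\|\na\zeta^\sharp\|_2+\|\na^2\zeta^\sharp\|_1+\|h\na^2\zeta^\sharp\|_p\ls\la^\sigma\|\na^2\zeta\|_p.
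\end{equation}
\end{lemma}
\pf Write $\cD=\|\na^2\zeta\|_p$, and omit $\zeta$ from $P_i$, $q_i$ and $|q|$. Let $\theta$ be a smooth function of $h/\la$ which equals $1$ for $h\le5\la$ and $0$ for $h\ge6\la$. Set
\[
\tilde\zeta=\zeta-\sum_{\alpha\in\cL}\eta_\alpha P_\alpha,\qquad L=\sum_i\chi_iq_i,\qquad\zeta^\sharp=L+\theta(\tilde\zeta-L).
\]
On $S_i(t)$ we have $\tilde\zeta=q_i$. By \eqref{chi}, $(1-\theta)(\tilde\zeta-L)$ therefore vanishes on all the bodies, as well as on $\{h\le5\la\}$. It is a limit of functions in $C_c^\infty(\cF(t))$. Multiplying these by a cutoff and using \eqref{G}, we see that it lies in $W^{2,p}_0(G(t))$. Thus $\zeta-\zeta^\sharp\in\cX(t)$.

On $\{d_i<-\la\}$ we have $\zeta^\sharp=q_i$. On the part of $E(t)$ outside the rectangles we have $\zeta^\sharp=L$ and $h\ge c$. These regions contribute $O(|q|)$ to all the norms, which is acceptable by \eqref{qb}.

In a rectangle belonging to $(i,j)$, put $q_{ij}=P_j-P_i$. Then
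\begin{equation}\label{three}
\zeta^\sharp=q_i+\theta(\zeta-P_i)+(1-\theta)\chi_jq_{ij}.
\end{equation}
The first term again contributes $O(|q|)$. The second is supported on segments with $H\simeq\la$, whose union has measure $O(\la)$. Since $\zeta-P_i$ vanishes near their lower ends,
\[
\|\na^k(\theta(\zeta-P_i))\|_p\ls\la^{2-k}\cD\quad(k=1,2),\qquad\|\na^2(\theta(\zeta-P_i))\|_1\ls\la^{1/p'}\cD,
\]
with the norms taken over these segments. These bounds are sufficient.

For the third term in \eqref{three}, define
\[
Q(x_1)=q_{ij}(x_1,y_i(x_1)),\qquad\kappa=|q|+\frac{|Q|}H,\qquad m(x_1)=\|\na^2(\zeta-P_i)\|_{L^p(\Sigma(x_1))}.
\]
Then $\|m\|_{L^p(dx_1)}\ls\cD$. At the upper end of $\Sigma(x_1)$ we have $\zeta-P_i=q_{ij}$. Integrating twice along the segment gives $|Q|\ls H|q|+H^{2-1/p}m$. Since also $|Q|\ls|q|$,
\begin{equation}\label{kap}
\kappa\ls|q|+\min\{H^{-1}|q|,\ H^{1/p'}m\}.
\end{equation}
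On $\Sigma(x_1)$ we have $|q_{ij}(x)|\ls H\kappa$, and hence
\[
|\na^k((1-\theta)\chi_jq_{ij})|\ls H^{1-k}\kappa\qquad(k=1,2).
\]
By \eqref{qb} and \eqref{kap}, $\kappa\ls H^{1/p'}(\cD+m)$, which gives $\|\na^2\zeta^\sharp\|_p\ls\cD$. The three norms of this term in \eqref{sp} are bounded by $C\|\kappa\|_{L^p(dx_1)}$. It remains to prove that
\begin{equation}\label{goal}
\|\kappa\|_{L^p(dx_1)}\ls\la^\sigma\cD.
\end{equation}

In case (a), consider the side $x_1>0$; the other side is the same. If $y_j\equiv y_i$ there, then $H=\la$, and \eqref{goal} follows from \eqref{kap} and \eqref{qb}. Otherwise $H\simeq\la+x_1^k$. Put $\ell=\la^{1/k}$. On $(0,\ell)$ we have $H\simeq\la$, so $\|\kappa\|_{L^p(0,\ell)}\ls\la^{1/p'}\cD$. Expand
\[
Q=\sum_{n<k}c_nx_1^n+O(|q|x_1^k).
\]
The equivalence of norms on polynomials gives
\[
\sum_{n<k}|c_n|\ell^{n+1/p}\ls\|Q\|_{L^p(0,\ell)}+|q|\ell^{k+1/p}.
\]
Since $\|x_1^{n-k}\|_{L^p(\ell,\infty)}\ls\ell^{n-k+1/p}$ for $n<k$, we obtain
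\[
\|Q/H\|_{L^p(x_1>\ell)}\ls|q|+\la^{-1}\|Q\|_{L^p(0,\ell)}\ls\la^{1/p'}\cD.
\]
This proves \eqref{goal} in case (a).

In case (b), a weighted geometric mean in \eqref{kap} gives
\[
\kappa\ls|q|+|q|^{\frac{p-1}{2p-1}}m^{\frac p{2p-1}}.
\]
By \eqref{qb}, this yields \eqref{goal} provided that $(2-\frac3p)\frac{p-1}{2p-1}\ge\sigma$. This inequality is equivalent to $p\ge5/2$. \epf

\subsection{Higher Order Estimates}
From now on $t_0$ is a time at which (iii) of Definition \ref{def} applies and $\psi(t_0)$ is admissible. For $M\ge1$ let $u_M=u\min\{1,M/|u|\}$. The comparison flow is a field $v=\np\vp$ with $\vp(t)\in\cX(t)$, together with a stress $\bT\in\pa\Phi(Dv)$, such that
\begin{equation}\label{ref}
\begin{gathered}
\int(f\cdot\xi+\bT:D\xi)\,dx=0\quad\text{for all }\xi\in\np\cX(t)\text{ and almost all }t\in I,\\
f=\rho(\pa_tv+u_M\cdot\na v-g),\qquad\vp(t_0)=\psi(t_0)-\psi(t_0)^\sharp.
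\end{gathered}
\end{equation}
In this problem $\rho$, $u_M$ and the geometry are given. We write
\[
A(t)=\|\na v\|_p,\qquad\Lambda(t)=1+A^{p-1}+\|f\|_2,\qquad\Lambda_0=1+\|\na u(t_0)\|_p^p.
\]
By Lemma \ref{split}, $A(t_0)^p\ls\Lambda_0$.

\begin{lemma}\label{exist}
Problem \eqref{ref} has a solution $v\in L^\infty(I;W^{1,p}_0(\Omega))\cap H^1(I;L^2)$, and for $t\in I$,
\begin{equation}\label{H1}
A(t)^p+\int_{t_0}^t\|\pa_tv\|_2^2\,ds\ls\Lambda_0+\int_{t_0}^t\big(\beta(1+A^p)+\|u_M\cdot\na v\|_2^2\big)ds.
\end{equation}
\end{lemma}
\pf Define the isomorphism $\Pi_t:\cX(t_0)\to\cX(t)$ by keeping the $P_\alpha$ and replacing $\vp_0$ by $\vp_0\circ Y_t^{-1}$. Choose linearly independent $e_1,e_2,\dots$ with dense span in $\cX(t_0)$, such that $\vp(t_0)$ is a multiple of $e_1$. Let $\Phi_n$ be the mollification of $\Phi$ with an even kernel at scale $1/n$, normalized by $\Phi_n(0)=0$. These functions satisfy \eqref{law} uniformly, and $\Phi_n'(0)=0$. Hence
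\[
|\bA|^p\ls\Phi_n(\bA)\ls1+|\bA|^p.
\]
We seek $\vp=\sum_{k\le n}c_k(t)\Pi_te_k$ satisfying \eqref{ref} with $\bT=\Phi_n'(Dv)$ for the test fields $\np\Pi_te_k$, $k\le n$. This is a Carath\'eodory system of ordinary differential equations with a positive definite mass matrix.

First, we test it with the convected derivative $\mathring v=\np\mathring\vp$, where $\mathring\vp=\sum c_k'\Pi_te_k$. We have
\[
\pa_tv=\mathring v-\np(b\cdot\na\vp_0),\qquad\|\np(b\cdot\na\vp_0)\|_2\ls\|\na^2\vp_0\|_p+\|h^{-1}\na\vp_0\|_p\ls A,
\]
by \eqref{bb} and \eqref{hardy}. Moreover,
\[
(\pa_t+b\cdot\na)\pa_k\pa_l\vp_0=\pa_k\pa_l\mathring\vp_0-\pa_kb\cdot\na\pa_l\vp_0-\pa_lb\cdot\na\pa_k\vp_0-\pa_k\pa_lb\cdot\na\vp_0.
\]
This identity is read in the variable $Y_t^{-1}x$, in which $\na^2\vp_0$ is absolutely continuous in time with values in $L^p$. Using \eqref{bb} and \eqref{hardy} again, we get
\[
\|(\pa_t+b\cdot\na)Dv-D\mathring v\|_p\ls\beta A.
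\]
Since $|\dv b|\ls\beta$, it follows that
\[
\frac d{dt}\int\Phi_n(Dv)\,dx\le\int\Phi_n'(Dv):D\mathring v\,dx+C\beta(1+A^p).
\]
The equation now gives
\[
\frac d{dt}\int\Phi_n(Dv)\,dx+c\|\mathring v\|_2^2\ls\beta(1+A^p)+\|u_M\cdot\na v\|_2^2+\|g\|_2^2.
\]
This proves \eqref{H1} for the approximate solutions $v_n$. As $|u_M|\le M$, Gronwall's inequality shows that they exist on $I$ and are bounded in $L^\infty(I;W^{1,p})\cap H^1(I;L^2)$.

Next, along a subsequence, $v_n\to v$ in $C(I;L^2)$ and weakly-$*$ in the above space, and $\Phi_n'(Dv_n)\rightharpoonup\bT$ in $L^{p'}$. The limit has $v(t)\in\np\cX(t)$ and satisfies the identity in \eqref{ref}. Testing the approximate and limit equations with $v_n$ and $v$ respectively, we find
\[
\iint\Phi_n'(Dv_n):Dv_n\to\iint\bT:Dv.
\]
For fixed $\bA$, the sequence $\Phi_n'(\bA)$ converges, because $n(\Phi(\bA+\cdot/n)-\Phi(\bA))$ converges locally uniformly by convexity. Thus $\Phi_n'(Dv)$ converges strongly in $L^{p'}$, and \eqref{law} yields
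\[
\iint|Dv_n-Dv|^p\ls\iint\big(\Phi_n'(Dv_n)-\Phi_n'(Dv)\big):(Dv_n-Dv)\to0.
\]
We can now pass to the limit in the subgradient inequality, which gives $\bT\in\pa\Phi(Dv)$, and in \eqref{H1}. \epf

The following bound is uniform in both the truncation and the gaps.

\begin{lemma}\label{unif}
We have
\begin{equation}\label{un}
\sup_IA^p+\int_I\|f\|_2^2\,dt\ls\Lambda_0.
\end{equation}
\end{lemma}
\pf If $p>2$, Sobolev's inequality gives $\|u_M\cdot\na v\|_2^2\ls\|\na u\|_p^2(1+A^p)$. Then \eqref{un} follows from \eqref{H1} and Gronwall's inequality.

Let $p=2$. Fix $t$, and let $d\mu=|\na^2\vp_0|^2dx$. Consider concentric discs of radius less than a small constant. Suppose first that either $B_{2r}\subset G(t)$, or $B_r$ meets the complement of $G(t)$. In both cases there is an affine function $l$ such that
\[
\int_{B_{2r}\setminus B_r}\big(r^{-4}|\vp_0-l|^2+r^{-2}|\na(\vp_0-l)|^2\big)dx\ls\mu(B_{2r}\setminus B_r).
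\]
In the first case this is Poincar\'e's inequality on the annulus. In the second we take $l=0$. Indeed, by Lemma \ref{flow} every circle of radius between $r$ and $2r$ meets the complement of $G(t)$. So Poincar\'e's inequality on circles applies to functions in $C_c^\infty(G(t))$ and to their gradients, and we conclude by density.

Let $\eta$ be a standard cutoff between $B_r$ and $B_{2r}$. In both cases $\xi=\np(\eta(\vp_0-l))$ is allowed in \eqref{ref}. On $B_r$ we have $|D\xi-Dv|\ls A$. Hence \eqref{law} and the bound $\|\xi\|_2\ls r\|\na\xi\|_2$ give
\[
\|\na\xi\|_2^2\ls\mu(B_{2r}\setminus B_r)+r^2(1+A^2)+r\|f\|_2\|\na\xi\|_2.
\]
Therefore $\mu(B_r)\ls\mu(B_{2r}\setminus B_r)+r^2\Lambda^2$.

For an arbitrary disc, the assumption made above holds for the radius $r$ or for the radius $2r$. Thus $\mu(B_r)\ls\mu(B_{4r}\setminus B_r)+r^2\Lambda^2$ in all cases. Filling the hole and iterating, we obtain a fixed $\gamma\in(0,1)$ such that
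\[
\mu(B_r)\ls(r/R)^{2\gamma}(A^2+R^2\Lambda^2),\qquad0<r\le R\le c.
\]
Apply Lemma \ref{morrey} to $u$ with $R=\ve/(1+\|\na u\|_2)$. Since $|u_M|\le|u|$, $\|u\|_2\ls1$ and $|\na v|\ls|\na^2\vp_0|+A$, it gives
\[
\|u_M\cdot\na v\|_2^2\le C\ve^2\|f\|_2^2+C(\ve)(1+\|\na u\|_2^2)(1+A^2).
\]
Finally, $\|f\|_2\ls\|\pa_tv\|_2+\|u_M\cdot\na v\|_2+\|g\|_2$. For a small fixed $\ve$ we can absorb the first term on the right in \eqref{H1}, and Gronwall's inequality yields \eqref{un}. \epf

The last estimate of this section controls the stress of $v$ inside the gaps.

\begin{lemma}\label{SV}
For almost every $t\in I$,
\begin{equation}\label{sv}
\big\|h^{-1}|Dv|^{p-1}\big\|_{p'}\ls\Lambda.
\end{equation}
\end{lemma}
\pf Set $\omega=h^{-1/(p-1)}$ and
\[
U=\|\omega Dv\|_p,\qquad Z=\|\omega\na^2\vp_0\|_p,\qquad V=h^{-1/2}|\na\vp_0|+h^{-1}|\vp_0|.
\]
The left side of \eqref{sv} is $U^{p-1}$. Since $1/(p-1)\ge1/2$, we can apply \eqref{hardy} to get, for every $\ve>0$,
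\begin{equation}\label{V}
\|\omega h^{-1/2}V\|_p\ls Z,\qquad\|\omega V\|_p\ls\|\omega h^{1/2}\na^2\vp_0\|_p\le\ve Z+C(\ve)A.
\end{equation}
By \eqref{hb}, $|\na^2(\omega\vp_0)-\omega\na^2\vp_0|\ls\omega V$. Korn's inequality for $\np(\omega\vp_0)$ and \eqref{V} then give
\begin{equation}\label{Z}
Z\ls U+A.
\end{equation}

Next, take $\xi=\np(\omega^p\vp_0)$ in \eqref{ref}. Since $\omega^p=\omega/h$, we have
\[
|\xi|\ls\omega h^{-1/2}V,\qquad|D\xi-\omega^pDv|\ls\omega^pV+A.
\]
As $p'\le2$, we also have $\|h^{-1/2}\|_{L^{p'}(E(t))}\ls1$. Thus \eqref{law} and \eqref{V} imply
\begin{align*}
U^p&\ls\int\omega^p\,\bT:Dv\,dx\\
&\ls\int_\Omega(1+|Dv|^{p-1})(\omega^pV+A)\,dx+\|f\|_{p'}Z\\
&\ls(1+\|f\|_2)Z+U^{p-1}\big(\ve Z+C(\ve)A\big)+A+A^p.
\end{align*}
Insert \eqref{Z}, fix $\ve$ small, and use Young's inequality. We obtain $U^p\ls(1+\|f\|_2)^{p'}+A^p$, which is \eqref{sv}. \epf

\section{Proof of Theorem \ref{thm1}}\label{s4}
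We keep the assumptions of Section \ref{s3} and derive a contradiction. Since $\|\na u\|_p^p$ is integrable in time, we can choose $t_0$ arbitrarily close to $T$ so that $\tau\Lambda_0$ is arbitrarily small. In particular, we may assume that $\tau\Lambda_0\le1$. Put
\[
\zeta=\psi-\vp,\qquad w=u-v=\np\zeta,\qquad W=\int_I\|\na^2\zeta\|_p^p\,dt.
\]
By \eqref{un}, $W\ls1+\tau\Lambda_0\ls1$. Since $q_i[\vp]=0$, estimate \eqref{key} applies to $\zeta$.

First, $v$ is an allowed test field in \eqref{mom}. Also, $|v|^2/2$ may be used in the continuity equation, by mollification. Combining these two identities with \eqref{en}, we find, for almost every $t\in I$,
\begin{equation}\label{rel}
\begin{aligned}
&\frac12\int\rho|w|^2(t)\,dx+\int_{t_0}^t\!\!\int(\bS-\bT):Dw\,dx\,ds\\
&\qquad\le\frac12\int\rho|w|^2(t_0)\,dx-\int_{t_0}^t\!\!\int(f\cdot w+\bT:Dw)\,dx\,ds+R_M,
\end{aligned}
\end{equation}
where
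\[
R_M=\int_I\!\int\rho|u-u_M||\na v||w|\,dx\,dt.
\]
By \eqref{un}, $w$ is bounded in $L^4(I\times\Omega)$ and $\na v$ in $L^2(I\times\Omega)$, uniformly in $M$. Since $u\in L^4(I\times\Omega)$, we have $R_M\to0$ as $M\to\infty$ with $t_0$ fixed.

Next, $w(t_0)=\np\psi(t_0)^\sharp$. By \eqref{sp}, \eqref{key} and $p'\le2$,
\begin{equation}\label{e1}
\|w(t_0)\|_2^2\ls\la^{2\sigma}\Lambda_0^{2/p}\ls(\tau\Lambda_0)^{2/p}W^{2/p'}\ls(\tau\Lambda_0)^{1/2}W.
\end{equation}
For the second term on the right of \eqref{rel}, put $w^\sharp=\np\zeta^\sharp$. Then $w-w^\sharp$ is a test field in \eqref{ref}. By \eqref{law}, \eqref{sp} and \eqref{sv},
\begin{align*}
\Big|\int(f\cdot w+\bT:Dw)\,dx\Big|&=\Big|\int(f\cdot w^\sharp+\bT:Dw^\sharp)\,dx\Big|\\
&\ls\|f\|_2\|w^\sharp\|_2+\|Dw^\sharp\|_1+\big\|h^{-1}|Dv|^{p-1}\big\|_{p'}\|hDw^\sharp\|_p\\
&\ls\la^\sigma\Lambda\|\na^2\zeta\|_p.
\end{align*}
It follows from \eqref{un} and H\"older's inequality that
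\[
\|\Lambda\|_{L^{p'}(I)}\ls(\tau\Lambda_0)^{1/p'}+\tau^{1/2-1/p}\Lambda_0^{1/2}\ls\tau^{-1/p}(\tau\Lambda_0)^{1/2}.
\]
Using \eqref{key} once more, we get
\begin{equation}\label{e2}
\int_I\la^\sigma\Lambda\|\na^2\zeta\|_p\,dt\le\la^\sigma\|\Lambda\|_{L^{p'}(I)}W^{1/p}\ls(\tau\Lambda_0)^{1/2}W.
\end{equation}

Finally, let $t\to T$ in \eqref{rel}. By \eqref{law}, \eqref{e1} and \eqref{e2},
\[
W\le C(\tau\Lambda_0)^{1/2}W+CR_M.
\]
Fix $t_0$ such that $C(\tau\Lambda_0)^{1/2}\le1/2$. Then $W\to0$ as $M\to\infty$. Since $\la$ does not depend on $M$, \eqref{key} forces $\la=0$. This is impossible, because $\la\ge\delta(t_0)^{1/2}>0$. Theorem \ref{thm1} follows. \hfill$\Box$

\section{Proof of Theorem \ref{thm2}}\label{s5}
The notation in this section is independent of that of Section \ref{s3}. Let $S^\Theta$ be the ellipse $\{x_1^2+4x_2^2\le1\}$ rotated by the angle $\Theta$. In polar coordinates $(r,\vartheta)$,
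\[
S^\Theta=\{r\le1-a_1(\vartheta-\Theta)\},\qquad\Omega=\{r<1+a_2(\vartheta)\},
\]
where $a_1,a_2$ are smooth, $\pi$-periodic and comparable to $\sin^2\vartheta$. For $-\pi<\Theta<0$ the body lies inside $\Omega$, and for $\Theta=0$ it touches the wall. The radial width of the fluid is
\[
H=a_1(\vartheta-\Theta)+a_2(\vartheta)\simeq\sin^2\vartheta+\sin^2\Theta.
\]

We use a test field adapted to the gap, of the kind used in \cite{GH,HT}. Let $\chi$ be smooth, with $\chi=1$ on $(-\infty,1/3]$ and $\chi=0$ on $[2/3,\infty)$, and set
\[
\zeta_\Theta=\frac{r^2-1}2\,\chi\Big(\frac{r-1+a_1(\vartheta-\Theta)}H\Big),\qquad\xi_\Theta=\np\zeta_\Theta.
\]
The field $\xi_\Theta$ is smooth, odd in $x$, compactly supported in $\Omega$, and equal to $x^\perp=(-x_2,x_1)$ near $S^\Theta$. In the fluid domain $\cF$ we have $|r^2-1|\ls H$ and $|a_1'(\vartheta-\Theta)|+|a_2'(\vartheta)|\ls H^{1/2}$. Direct differentiation therefore gives
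\[
|\xi_\Theta|\ls1,\qquad|\na\xi_\Theta|\ls H^{-1},\qquad|\pa_\Theta\xi_\Theta|\ls H^{-1/2}.
\]
Since $p>3/2$, it follows that, for $-1\le\Theta<0$,
\begin{equation}\label{xi}
\|\pa_\Theta\xi_\Theta\|_2\ls1,\qquad\|\na\xi_\Theta\|_{L^p(\cF)}^p\ls\int_0^{2\pi}H^{1-p}d\vartheta\ls|\Theta|^{3-2p}.
\end{equation}
We start from the position $S^{-\Theta_0}$, $0<\Theta_0<1$, with velocity $u_0=\xi_{-\Theta_0}$. Let $J$ be the moment of inertia of the body, which is proportional to its density.

\begin{lemma}\label{hit}
If $J$ is large and then $\Theta_0$ is small, every contact-free weak solution on $[0,T)$ with these data and with $u$ odd in $x$ has the following properties. The body is $S^{\Theta(t)}$, $\Theta'\ge1/2$ almost everywhere, and $T\le2\Theta_0$.
\end{lemma}
\pf An odd rigid field is a rotation about the origin, so the center of the body stays there. By uniqueness for the transport equation \cite{DL}, the density of the fluid remains $1$. The energy inequality gives
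\[
J|\Theta'|^2+\|u\|_{L^2(\cF)}^2+\int_0^t\|\na u\|_p^p\,ds\ls J.
\]
Let $\mathcal M(t)=\int\rho u\cdot\xi_{\Theta(t)}dx$. Then $|\mathcal M-J\Theta'|\ls J^{1/2}$. Fix $J$ so large that $\mathcal M(0)\ge7J/8$ and that $\mathcal M\ge3J/4$ implies $\Theta'\ge1/2$.

By \eqref{mom}, $\mathcal M$ agrees almost everywhere with an absolutely continuous function, and
\[
\mathcal M'=\int_\cF\big(\Theta'u\cdot\pa_\Theta\xi_\Theta+u\cdot(u\cdot\na\xi_\Theta)-\bS:D\xi_\Theta\big)dx.
\]
Poincar\'e's inequality along rays and the Gagliardo--Nirenberg inequality give
\[
\int_\cF\frac{|u|^2}H\,dx\le\|u/H\|_{L^p(\cF)}\|u\|_{p'}\le C(J)\|\na u\|_p^{\frac p{2(p-1)}}.
\]
Together with \eqref{xi}, this shows that
\[
|\mathcal M'|\le C(J)\Big(1+\|\na u\|_p^{\frac p{2(p-1)}}+\|\na u\|_p^{p-1}|\Theta|^{\frac{3-2p}p}\Big).
\]
On an interval $[0,t]$ where $\mathcal M\ge3J/4$, we have $t\le2\Theta_0$ and, because $p<2$,
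\[
\int_0^t|\Theta|^{3-2p}ds\ls\Theta_0^{4-2p}.
\]
Since $\frac p{2(p-1)}<p$, H\"older's inequality yields $\int_0^t|\mathcal M'|ds\le C(J)\Theta_0^c$ for some $c>0$. This is less than $J/8$ when $\Theta_0$ is small. By continuity, $\mathcal M>3J/4$ on all of $[0,T)$, and the lemma follows. \epf

It remains to construct an odd solution which exists until contact. Let $Y_\Theta$ solve $\pa_\Theta Y_\Theta=\xi_\Theta\circ Y_\Theta$ with $Y_{-\Theta_0}=\mathrm{id}$. These maps are smooth odd area-preserving diffeomorphisms of $\Omega$ which rotate $S^{-\Theta_0}$ onto $S^\Theta$. Let $\cX$ be the space of even functions in $H^2_0(\Omega)$ which agree with an element of $\cP$ on $S^{-\Theta_0}$. The map
\[
U_\Theta\vp=\np(\vp\circ Y_\Theta^{-1})
\]
sends $\cX$ onto the odd divergence free fields in $H^1_0(\Omega)$ which are rigid on $S^\Theta$. Let $\rho_\Theta$ be the density of the configuration $S^\Theta$.

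For $0<\nu<1$ put $\bS_\nu(\bA)=|\bA|^{p-2}\bA+\nu\bA$. We look for $\Theta(t)$ and $u=U_\Theta\psi$ such that $\psi(0)=\zeta_{-\Theta_0}$, $\Theta(0)=-\Theta_0$, $\Theta'$ is the angular velocity of $u$ on $S^\Theta$, and
\begin{equation}\label{app}
\frac d{dt}\int\rho_\Theta u\cdot U_\Theta\vp\,dx=\int\rho_\Theta u\cdot\big(\Theta'\pa_\Theta U_\Theta\vp+u\cdot\na U_\Theta\vp\big)dx-\int\bS_\nu(Du):DU_\Theta\vp\,dx
\end{equation}
for all $\vp\in\cX$.

First, fix $\nu$ and use Galerkin's method with a smooth basis of $\cX$ beginning with $\zeta_{-\Theta_0}$. Since $\rho_\Theta$ is transported by $u$, the approximations satisfy the energy equality. They exist until $\Theta$ reaches $-\pi$ or $0$, and their angles are uniformly Lipschitz. We extend the angles by constants and pass to a locally uniform limit. We then work on compact time intervals before the limit angle reaches $\{-\pi,0\}$.

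On such an interval, \eqref{app} makes $\int\rho_\Theta u\cdot U_\Theta\vp\,dx$ equicontinuous for each basis function $\vp$. Hence a subsequence of the velocities converges weakly in $L^2$ at every time. By the bounds in $L^p_tW^{1,p}_x$ and $L^\infty_tL^2_x$ and by Rellich's theorem, it converges strongly in $L^2_{t,x}$. The limit satisfies \eqref{app}, with a weak limit in place of $\bS_\nu(Du)$.

Because $\nu>0$, we have $\psi\in L^2_t\cX$ and $u\in L^4_{t,x}$, so the right side of \eqref{app} lies in $L^2_t\cX'$. The form $\int\rho_\Theta U_\Theta\vp\cdot U_\Theta\tilde\vp\,dx$ is equivalent to the $H^1_0$ inner product and is Lipschitz in time. Mollification in time therefore allows $\psi$ as a test function, and gives the energy equality for the limit. Comparing it with the energy equality for the approximations, we identify the weak limit as $\bS_\nu(Du)$ by Minty's argument.

Next, let $\nu\to0$. The same compactness argument gives limits $\Theta$ and $u$ on $[0,T)$, where $T\in(0,\infty]$ is the first time at which $\Theta$ reaches $\{-\pi,0\}$. The velocities converge in $L^2_{t,x}$, and $\nu Du^\nu\to0$ in $L^2_{t,x}$. By symmetry, even test fields contribute nothing to the momentum equation. Lemma \ref{lip} thus applies in every cylinder compactly contained in the limit fluid region, and identifies the stress there. In every cylinder compactly contained in the limit body, $Du^\nu=0$ for small $\nu$.

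An odd Lipschitz test field for the limit motion has the form $U_{\Theta(t)}\vp(t)$, with $\na\vp$ Lipschitz in $(t,x)$. Using $\vp(t)$ in \eqref{app} and letting $\nu\to0$ gives \eqref{mom}. Inequality \eqref{en} follows from lower semicontinuity and from the strong convergence in $L^2$ at almost every time.

Finally, we have obtained an odd contact-free weak solution on every finite subinterval of $[0,T)$. By Lemma \ref{hit}, $T\le2\Theta_0$ and $\Theta'\ge1/2$. Hence $\Theta(T)=0$, and the body touches the wall at time $T$. This proves Theorem \ref{thm2}. \hfill$\Box$

\end{document}
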